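\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cv}{\CC_v}
\newcommand{\ints}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\Jul}{{\mathcal J}}
\newcommand{\PBerk}{\PP^1_{\textup{Ber}}}
\newcommand{\HBer}{\HH_{\textup{Ber}}}
\newcommand{\htop}{h_{\textup{top}}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\lev}{lev}
\renewcommand{\theenumi}{\alph{enumi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
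\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[The non-archimedean entropy spectrum]
{The entropy spectrum of non-archimedean rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the real numbers that occur as the topological entropy of a
rational function acting on the Berkovich projective line over some
non-archimedean field. They are $0$ and all numbers $h\geq\log 2$.
Over any given field of positive residue characteristic, such as $\CC_p$,
the entropies are dense in $[\log 2,\infty)$ and include every sufficiently
large real number. We also give, for each prime $p$, an explicit polynomial
with integer coefficients whose entropy over $\CC_p$ is the logarithm of a
transcendental number.
\end{abstract}

\maketitle

Throughout this paper, $\Cv$ denotes an algebraically closed field that is
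complete under a nontrivial non-archimedean absolute value $|\cdot|_v$.
We write $\ints$ for its ring of integers and $p\geq 0$ for its residue
characteristic.

A rational function $\phi\in\Cv(z)$ of degree $d\geq 2$ induces a continuous
self-map of the Berkovich projective line $\PBerk$. That space is compact,
so $\phi$ has a topological entropy $\htop(\phi)$. For a rational function
on the Riemann sphere, the entropy is always $\log d$ \cite{Gro,Lyu,MP}.
Over $\Cv$, Favre and Rivera-Letelier \cite{FRL} discovered that it can be
smaller, and that it vanishes exactly when $\phi$ has potentially good
reduction. One is thus led to ask for the \emph{entropy spectrum}
$$\calS(\Cv):=\{\htop(\phi) : \phi\in\Cv(z),\ \deg\phi\geq 2\}.$$

Favre and Rivera-Letelier recently proved that the entropy of a tame map is
the logarithm of an integer \cite{FRL2}. This settles the case $p=0$, where
all maps are tame. The case $p>0$ is different. Bajpai, Benedetto, Chen, Kim,
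Marschall, Onul, and Xiao \cite{BBC} found a sextic map in residue
characteristic $3$ whose entropy is the logarithm of the largest root of
$t^3-4t^2-t+6$. As far as we know, however, every entropy computed in the
literature is the logarithm of an algebraic integer, and no positive number
has been excluded from $\calS(\Cv)$ when $p>0$. Our first theorem says
exactly which numbers are entropies.

\begin{thmA}
\
\begin{enumerate}
\item If $\phi\in\Cv(z)$ has degree at least $2$ and does not have
potentially good reduction, then $\htop(\phi)\geq\log 2$.
\item If $p>0$ and $|\Cv^{\times}|_v=(0,\infty)$, then every real number
$h\geq\log 2$ is the topological entropy of a polynomial in $\Cv[z]$.
Hence
$$\calS(\Cv)=\{0\}\cup[\log 2,\infty).$$
\end{enumerate}
\end{thmA}

In part~(b) we vary the absolute value of one coefficient continuously.
That cannot be done over $\CC_p$, whose value group is countable.
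Nevertheless, a continuum of entropies persists.

\begin{thmB}
For each prime $p$ there is a constant $h_p$ with the following property.
If $\Cv$ has residue characteristic $p$, then the topological entropies of
polynomials in $\Cv[z]$ are dense in $[\log 2,\infty)$ and include every
real number $h\geq h_p$.
\end{thmB}

We do not know whether $\calS(\CC_p)$ contains all of $[\log 2,h_p)$.
The polynomials that fill out the half-line $[h_p,\infty)$ come from a
limiting process, so one might still hope for an algebraicity theorem
for maps with algebraic coefficients. There is none.

\begin{thmC}
Let $p$ be a prime, let $k:=p\big((p^4-1)^2+p^2(p^4-2)\big)$, and let
$$\phi(z):=\Big(p^{\,p^2+p^3+p^4+p^5}\,z^{k+p^4}+z^{p^4}+z^{p^4-1}\Big)^{p^2}
\in\ZZ[z].$$
Then over $\CC_p$ we have $\htop(\phi)=\log\lambda$, where $1/\lambda$ is
the smallest positive root of
$$1-p(k+p^4)t+(p-1)\sum_{j\geq 0}\Big(\frac{k}{p^4}\Big)^j(p^4t)^{2^j}.$$
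The number $\lambda$ is transcendental.
\end{thmC}

For example, the $2$-adic entropy of $(2^{60}z^{578}+z^{16}+z^{15})^4$ is the
logarithm of a transcendental number $\lambda\approx 1132.0008$. All nearby
polynomials of the same degree have the same entropy; see
Remark~\ref{rem:open}.

Theorem~C is reminiscent of the transcendental dynamical degree found by
Bell, Diller, and Jonsson \cite{BDJ} for a rational map of $\PP^2$, which is
also defined by a root of a power series. Here, though, the map is an
endomorphism of a curve. In the opposite direction, Hsia, Nie, and Wu
\cite{HNW} studied the action on the $K$-rational Julia set, for $K$
discretely valued of characteristic $0$. They showed that for subhyperbolic
maps with that set compact, the entropies of this smaller system are the
logarithms of the weak Perron numbers.

All of our constructions use one feature of wild ramification: a map
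resembling $z^p$ pulls a large disk back to one disk, but a small disk back to
$p$ disks. The entropy of a polynomial therefore depends on how often the
radii along backward orbits fall below a threshold. The same feature drives
Benedetto's wandering domains \cite{Ben}.

In Section~\ref{sec:berk} we collect facts about disks and ramification, and
in Section~\ref{sec:entropy} we do the same for entropy.
Sections~\ref{sec:proofa} and~\ref{sec:proofb} contain the proofs of
Theorems~A and~B. The example of Theorem~C occupies
Section~\ref{sec:example}, which needs only Lemmas~\ref{lem:threshold}
and~\ref{lem:count}.

\section{Background on the Berkovich projective line}
\label{sec:berk}

General references for this section are \cite{BR,BenBook,Fab}.
We write $\HBer:=\PBerk\smallsetminus\PP^1(\Cv)$ for hyperbolic space,
$d_{\HH}$ for its metric, which is complete, and $[x,y]$ for the interval
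joining two points of $\PBerk$. The \emph{residue classes} at $x$ are the
components of $\PBerk\smallsetminus\{x\}$.

\subsection{Disks}
Let $v(z):=-\log|z|_v$, where the base of this logarithm will be chosen
separately in each construction. The closed disk $\{z: v(z-a)\geq s\}$, which
we identify with the corresponding closed Berkovich disk, is said to have
\emph{depth} $s$. If $f$ is a nonconstant polynomial and
$f(a+u)=\sum c_iu^i$, then $f$ maps this disk onto the disk about $f(a)$ of
depth
\begin{equation}
\label{eq:depth}
\min_{i\geq 1}\big(v(c_i)+is\big),
\end{equation}
with degree equal to the largest $i$ attaining the minimum. The preimage of a
closed disk $D$ is a finite disjoint union of closed disks, each mapping
onto $D$, and their degrees add up to $\deg f$.

\begin{lemma}
\label{lem:threshold}
In this notation, suppose that $v(c_1)=\rho>0$ and $v(c_P)=0$ for some
$P\geq 2$, that $v(c_i)\geq\rho$ for $1<i<P$, and that $v(c_i)\geq 0$ for
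$i>P$. Let $D$ be the disk of depth $s>0$ about $f(a)$, and let $D'$ be the
component of $f^{-1}(D)$ containing $a$.
If $s\leq\rho P/(P-1)$, then $D'$ has depth $s/P$ and degree $P$.
Otherwise, $D'$ has depth $s-\rho$ and degree $1$.
\end{lemma}

\begin{proof}
At a depth $s'>0$, the minimum~\eqref{eq:depth} equals
$\min\{\rho+s',Ps'\}$, and it can be attained only at $i=1$ and $i=P$.
\end{proof}

\subsection{Points with one preimage}
\label{ssec:total}
Let $\phi\in\Cv(z)$ have degree $d\geq 2$. It acts on $\PBerk$ as a
continuous open map, with local degrees $\deg_a(\phi)$ that add up to $d$ on
each fiber. Let $W$ be a connected open set and $W'$ a component of
$\phi^{-1}(W)$. Then the measure
\begin{equation}
\label{eq:fiber}
\sum_{a'\in W'\cap\phi^{-1}(a)}\deg_{a'}(\phi)\,\delta_{a'}
\end{equation}
depends continuously on $a\in W$. Its total mass is a positive constant,
the \emph{degree} of $W'$.

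Suppose now that $\phi^{-1}(x)=\{y\}$. Then each residue class at $y$ maps
onto a residue class at $x$, and its degree equals the local degree along a
short open interval issuing from $y$ into it. If $x$ is of type~II, then
$\phi=\gamma_1\circ g\circ\gamma_2$, where $g$ has good reduction and
$\gamma_1,\gamma_2\in\PGL(2,\Cv)$. In that case the degrees of the residue
classes are the multiplicities of the reduction $\overline{g}$, and on each
class $\phi$ is given, in suitable coordinates, by a power series mapping the
open unit disk onto itself. Consequently:
\begin{itemize}
\item $\phi$ maps every interval $[y,a]$ homeomorphically onto
$[x,\phi(a)]$, multiplying arc length by the local degree;
\item for $b\neq y$, it maps $D_b:=\{a: b\in[y,a]\}$ onto
$\{a:\phi(b)\in[x,a]\}$, with degree $\deg_b(\phi)$.
\end{itemize}

The next lemma belongs to the known theory of the ramification locus
(see \cite{Fab}, especially Section~8), but the proof is short.
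If $p=0$, we agree that the only power of $p$ is $1$.

\begin{lemma}
\label{lem:E}
Let $E\subseteq\PBerk$ be the set of points with exactly one preimage
under~$\phi$.
\begin{enumerate}
\item $E$ is closed and connected. If it is nonempty, then each component $W$
of $\PBerk\smallsetminus E$ is a residue class at a type~II point of $E$, and
$\phi^{-1}(W)$ has at least two components.
\item There is a finite tree $\Gamma$ outside of which every local degree of
$\phi$ is a power of~$p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $E$ is closed because $\phi$ is open. Let $x,x'\in E$ and
$b\in[x,x']$. Every component of $\phi^{-1}([x,b])$ maps onto $[x,b]$, so
there is only one, and similarly for $\phi^{-1}([b,x'])$. In a tree, the
intersection of two connected sets is connected. Hence the finite set
$\phi^{-1}(b)$ is a single point, and $E$ is connected.

It follows that $W$ is a residue class at some $x\in E$. If $\phi^{-1}(W)$
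were a single residue class, it would have degree $d$ and so would contain
points of local degree $d$, contradicting $W\cap E=\varnothing$. Thus two
residue classes map to $W$, which is possible only at a point of type~II.

(b) Let $\Gamma$ be the convex hull of $0$, $\infty$, the poles of $\phi$,
and the zeros of those Hasse derivatives $\phi^{[i]}$, $1\leq i\leq d$, that
are not identically zero. A point of type~II or~III outside $\Gamma$
corresponds to a closed disk containing none of these points. There $\phi$ is
a power series whose Weierstrass degree $n$ is the local degree. If $q$ is the
largest power of $p$ dividing $n$, then $\binom{n}{q}$ is a unit, so
$\phi^{[q]}$ has exactly $n-q$ zeros in the disk. Hence $n=q$. Finally, the
local degree is constant on a short interval ending at any given point of
type~I or~IV.
\end{proof}

\section{Entropy on the Berkovich projective line}
\label{sec:entropy}

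\subsection{The invariant measure}
\label{ssec:measure}
Let $\Jul_\phi$ be the Julia set of $\phi$. It is compact, metrizable, and
totally invariant. It is the support of the probability measure
$\mu=\lim d^{-n}(\phi^n)^*\delta_x$, where $x\in\HBer$ is arbitrary, and
$\phi^*\mu=d\mu$. For $x\in\HBer$, let $\langle a,a'\rangle_x$ be the
hyperbolic length of $[x,a]\cap[x,a']$. The potential
$$u_x(a):=\int\langle a,a'\rangle_x\,d\mu(a')$$
is bounded on $\PBerk$. See \cite{FRL}, \cite[Chapter~10]{BR}, and
\cite[Section~2]{BBC} for these facts. The \emph{Lyapunov exponent} is
$\chi(\phi):=\int\log\|\phi'\|\,d\mu$, where $\|\phi'\|$ is the spherical
derivative. We will use the following results.

\begin{enumerate}
\item[(F1)] We have $\htop(\phi)=\htop(\phi|_{\Jul_\phi})$
\cite[Th\'eor\`eme~C]{FRL}, and $h_\nu(\phi)\leq\htop(\phi)$ for every
invariant Radon probability measure $\nu$ \cite[Section~1.2]{FTX}.
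\item[(F2)] The conditions that $\htop(\phi)=0$, that $\mu$ has an atom, and
that $\phi$ has potentially good reduction are equivalent
\cite[Th\'eor\`eme~E]{FRL}.
\item[(F3)] We have $h_\mu(\phi)\geq\int\log(d/\deg_a(\phi))\,d\mu(a)$.
If $\mu(\HBer)=0$, then $\htop(\phi)$ is the logarithm of an integer greater
than $1$ \cite[Th\'eor\`eme~D]{FRL}.
\item[(F4)] The mass $\mu(\HBer)$ is $0$ or $1$. If $\chi(\phi)>0$, it is $0$.
If $\chi(\phi)=0$ and $\mu(\HBer)=1$, then $\Jul_\phi$ is a bounded subset of
$\HBer$ \cite[Th\'eor\`eme~B]{FRL2}.
\end{enumerate}

\subsection{Horseshoes}
We will need horseshoes whose two pieces may touch.

\begin{lemma}
\label{lem:horseshoe}
Let $K_0,K_1\subseteq\PBerk$ be closed sets with $K_0\cap K_1=\{y\}$, where
$\phi(y)\neq y$. Suppose there is a nonempty set $X$, each point of which has
a preimage in $X\cap K_0$ and a preimage in $X\cap K_1$. Then
$\htop(\phi)\geq\log 2$.
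\end{lemma}

\begin{proof}
Let $Z$ be the set of pairs $(\omega,a)\in\{0,1\}^{\NN}\times\PBerk$ with
$\phi^n(a)\in K_{\omega_n}$ for all $n\geq 0$. It is compact and is invariant
under the product of the shift with $\phi$. By hypothesis every finite word is
an itinerary, so $Z$ projects onto $\{0,1\}^{\NN}$. Lift the uniform Bernoulli
measure to an invariant Radon measure on $Z$, and let $\nu$ be its projection
to $\PBerk$.

We have $\phi^n(y)\neq y$ for infinitely many $n$, so the condition
$(\omega,y)\in Z$ prescribes infinitely many symbols of $\omega$. Hence
$\nu(\{y\})=0$. Therefore $\omega$ is almost surely a function of $a$, and
$h_\nu(\phi)\geq\log 2$.
\end{proof}

\subsection{Counting disks}
Let $\phi$ be a polynomial of degree at least $2$, and let $D_0$ be a closed
disk with $\phi^{-1}(D_0)\subseteq D_0$. The components $D$ of
$\phi^{-j}(D_0)$ are the \emph{disks of level} $j$; we write $\lev(D)=j$.
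Let $N_j$ be their number.

\begin{lemma}
\label{lem:count}
We have $\htop(\phi)=\lim_{j\to\infty}\frac1j\log N_j$. In particular,
$\sum N_jt^j$ has radius of convergence $\exp(-\htop(\phi))$.
\end{lemma}

\begin{proof}
Let $K:=\bigcap_j\phi^{-j}(D_0)$. The disks of level $j$ are disjoint compact
subsets of $D_0$, each mapped onto $D_0$ by $\phi^j$. Hence $\phi^j|_K$
factors onto the full shift on $N_j$ symbols, and
$\htop(\phi)\geq\frac1j\log N_j$.

The complement of $D_0$ is open and forward invariant, so
$\Jul_\phi\subseteq K$. Suppose two distinct points lie in a common disk of
every level. Then the smallest closed disk containing both lies in $K$, so one
of them is interior to $K$ and belongs to the Fatou set. Thus the nested
clopen partitions $\calP_j$ of $\Jul_\phi$ by disks of level $j$ separate
points, and every open cover of $\Jul_\phi$ is refined by some $\calP_i$.
Since $\calP_{i+j}$ refines $\calP_i\vee\cdots\vee\phi^{-j}\calP_i$,
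fact~(F1) gives $\htop(\phi)\leq\liminf\frac1j\log N_j$.
\end{proof}

\section{Proof of Theorem~A}
\label{sec:proofa}

\subsection{The gap below $\log 2$}

\begin{proof}[Proof of Theorem~A(a)]
Let $d:=\deg\phi$, and let $E$ and $\Gamma$ be as in Lemma~\ref{lem:E}.
By~(F2), $\mu$ has no atoms.

\textbf{Step 1}.
If $E=\varnothing$, we count separated preimages, as in \cite{MP}.
Since $\phi$ is open and $\PBerk$ is compact, there are finitely many pairs of
disjoint closed sets such that every point has a preimage in both members of
some pair. So there is an open cover $\calU$ such that every point has two
preimages lying in no common member of $\calU$. By induction, there are $2^n$
points, no two of which lie in a common member of
$\calU\vee\cdots\vee\phi^{-(n-1)}\calU$. Hence $\htop(\phi)\geq\log 2$.

\textbf{Step 2}.
From now on $E\neq\varnothing$, and so $E\cap\HBer\neq\varnothing$ by
Lemma~\ref{lem:E}. The map $\phi^{-1}$ on $E\cap\HBer$ divides distances
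by $d$. Following it with the retraction of $\PBerk$ onto $E$ gives a
contraction of the complete space $E\cap\HBer$. Let $x$ be its fixed point,
and let $y$ be the preimage of $x$. Then $y\neq x$, since otherwise
$\mu=\delta_x$. Set $L:=d_{\HH}(x,y)$.

Let $V$ be the residue class at $x$ containing $y$, and $U$ the residue class
at $y$ containing $x$. Write $V^c$ for the complement of $V$. Then
$V^c\subseteq U$, and every residue class at $y$ other than $U$ lies in $V$.
Since $y$ retracts to $x$, we have $E\subseteq V^c$. By Lemma~\ref{lem:E},
$x$ is of type~II, and at least two residue classes at $y$ map onto $V$.
If two of them differ from $U$, then Lemma~\ref{lem:horseshoe} applies to
their closures, with $X=V$. We may therefore assume that
$$\phi^{-1}(V)=U\cup U'$$
for one further residue class $U'$. Let $k$ and $k'$ be the degrees of $U$ and
$U'$, so that $k+k'=d$. Note that $\phi^{-1}(V^c)\subseteq V$.
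Enlarging $\Gamma$ to contain $y$, we may also assume that $\phi(\Gamma)$ is a
finite union of intervals $[x,a]$.

The next four steps cover all possibilities for $d$, $k$, and $k'$.

\textbf{Step 3}.
Suppose that $k,k'\geq 2$. Call a disk $D_b$ \emph{full} if it lies in
$U$ or $U'$ and has the same degree as that residue class. A full disk
contains all the preimages, in its residue class, of each point of its image.
If $D_b$ lies in $U$ or $U'$ but is not full, then each point of $\phi(D_b)$
has a preimage in the same residue class outside $D_b$.

If $D_b$ is full, then the local degree is at least $2$ along $[y,b]$. If also
$d_{\HH}(y,b)\geq L$, then $d_{\HH}(x,\phi(b))\geq 2L$. Hence
$y\notin\phi(D_b)$, so that $\phi(D_b)=D_{\phi(b)}$, and
$d_{\HH}(y,\phi(b))\geq L$ again. We may thus define $C_0:=D_x=V^c$, and
$C_{j+1}:=\phi(C_j)$ for as long as $C_j$ is full. None of these disks
contains~$y$.

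Let $X$ be the complement of $\bigcup_jC_j$, so that $y\in X\subseteq V$.
A point $a\in X$ has preimages in both $U$ and $U'$. None of them lies in a
full $C_j$, because $a\notin C_{j+1}$. At most one $C_j$ fails to be full, and
it cannot contain all the preimages of $a$ in $U$, or all those in $U'$.
Lemma~\ref{lem:horseshoe} now applies to the closures of $U$ and~$U'$.

\textbf{Step 4}.
Suppose that $d$ is not a power of $p$. Then $E\subseteq\phi(\Gamma)$.
For each $a\in\PBerk$ we define a probability measure $\pi_a$ on
$\phi^{-1}(a)$. For $a\in E$ there is only one. If $a$ lies in a component $W$
of $\PBerk\smallsetminus E$, normalize each measure~\eqref{eq:fiber} to have
mass $1$, and let $\pi_a$ be their average over the components $W'$ of
$\phi^{-1}(W)$. By Lemma~\ref{lem:E},
\begin{equation}
\label{eq:half}
\pi_a(\{a'\})\leq 1/2\quad\text{for all $a\notin E$ and all $a'$.}
\end{equation}
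The map $a\mapsto\pi_a$ is continuous on each $W$. It is also continuous at
each $a\in E$, because all preimages of points near $a$ are near the one
preimage of $a$. Hence there is a probability measure $\nu$ on $\Jul_\phi$
with $\nu=\int\pi_a\,d\nu(a)$. It is $\phi$-invariant, and the $\pi_a$ are its
conditional measures on the fibers of $\phi$. For any finite Borel partition
$\calP$, therefore,
$$h_\nu(\phi)\geq H_\nu\Big(\calP\,\Big|\bigvee_{j\geq1}\phi^{-j}\calP\Big)
\geq\int H_{\pi_a}(\calP)\,d\nu(a).$$
Letting $\calP$ run through a nested sequence that separates the points of
$\Jul_\phi$, we get $h_\nu(\phi)\geq(1-\nu(E))\log 2$ from~\eqref{eq:half}.
It remains to show that $\nu(E)=0$.

First, $\nu$ has no atoms. Indeed,
$\nu(\{a\})=\pi_{\phi(a)}(\{a\})\,\nu(\{\phi(a)\})$. So if $a$ were an atom of
maximal mass, then $\phi(a)$ and $\phi^2(a)$ would both lie in $E$, contrary
to $\phi^{-1}(E)\subseteq V$.

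Next, let $M:=\sup_a\nu([x,a])$. By~\eqref{eq:half} we have
$\nu([y,a])\leq M/2$ for $a\in U\cup U'$. In particular,
\begin{equation}
\label{eq:maxprin}
\nu([y,x])+\nu([x,a])\leq M/2\quad\text{for all }a\in V^c.
\end{equation}
If $a\notin U\cup U'$, then $\phi(a)\in V^c$, and so
$\nu([y,a])\leq\nu([x,\phi(a)])\leq M/2$ in this case too. Since
$[x,a]\subseteq[x,y]\cup[y,a]$, it follows that $M\leq\nu([x,y])+M/2$.
Comparing with~\eqref{eq:maxprin} gives $\nu([x,a])=0$ for all $a\in V^c$.
Finitely many such intervals cover $E$, so $\nu(E)=0$.

\textbf{Step 5}.
Suppose that $d$ is a power of $p$ and $k'=1$. Then $\phi:U'\to V$ is a
bijection of open disks, and the closure of $U'$ lies in $V$. Its inverse is a
contraction, so $\phi$ has a repelling fixed point of type~I, and
$\Jul_\phi\not\subseteq\HBer$. By (F3) and~(F4), it suffices to show that
$\chi(\phi)\geq 0$.

Choose coordinates in which $x$ is the Gauss point and $y$ corresponds to the
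disk $|z|_v\leq|\alpha|_v$, where $|\alpha|_v=e^{-L}$. Then
$\phi(z)=g(z/\alpha)$, where $g$ has good reduction. The multiplicities
$k=d-1$ and $k'=1$ of $\overline g$ are prime to $p$. So $\overline g$ is
separable, and the homogeneous Wronskian of $g$ reduces to that of
$\overline g$. Hence exactly $(k-1)+(k'-1)=d-2$ of the $2d-2$ critical points
$c$ of $\phi$ lie in $U\cup U'$, and the other $d$ map into $V^c$. (We count
them as zeros of the Wronskian.) Moreover, $\|g'\|$ is the product of the
chordal distances to the critical points of $g$. By the chain rule,
$$\log\|\phi'\|(a)=2\langle a,y\rangle_x-L-\sum_c\langle a,c\rangle_y.$$
Setting $\upsilon:=u_x(y)$, we get $\chi(\phi)=2\upsilon-L-\sum_cu_y(c)$.

Now $u_y(a)$ is the integral of $\mu(D_b)$ over $b\in[y,a]$ with respect to
arc length, and $\mu(D_b)=d^{-1}\deg_b(\phi)\,\mu(\phi(D_b))$. By the two
bulleted facts of Section~\ref{ssec:total}, then,
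$u_y(a)=d^{-1}u_x(\phi(a))$. Integrating the identity
$\langle a,a'\rangle_x=\langle a,a'\rangle_y+\langle y,a'\rangle_x
-\langle a,x\rangle_y$ in $a'$ yields
$$u_x(a)=d^{-1}u_x(\phi(a))+\upsilon-\langle a,x\rangle_y.$$
Let $M:=\sup u_x<\infty$. The last formula shows that $(d-1)M/d\leq\upsilon$,
and that $u_x\leq M/d+\upsilon-L$ on $V^c$. Therefore
$$\sum_cu_y(c)\leq\frac{d-2}{d}M+\Big(\frac Md+\upsilon-L\Big)
\leq 2\upsilon-L,$$
and $\chi(\phi)\geq 0$.

\textbf{Step 6}.
Finally, suppose that $d$ is a power of $p$, with $k=1$ and $k'=d-1\geq 2$.
Let $M:=\sup_a\mu([x,a])$. Since $\phi^*\mu=d\mu$, the mass $\mu([y,a])$ is at
most $M/d$ for $a\in U$, and at most $(d-1)M/d$ for $a\in U'$. For any other
$a$ we have $\phi(a)\in V^c\subseteq U$, so that
$\mu([y,a])\leq\mu([x,\phi(a)])\leq M/d$.

Because $k=1$, we have $d_{\HH}(x,\phi(x))=L$, and hence
$\phi(x)\in U\cup\{y\}$. It follows that
$\mu([x,y])=d^{-1}\mu([x,\phi(x)])\leq 2M/d^2$. Altogether
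$M\leq(2/d^2+1-1/d)M$. As $d\geq 3$, this forces $M=0$, and so
$\mu(\phi(\Gamma))=0$.

For $a\in V\smallsetminus\phi(\Gamma)$, consider the probability vector with
entries $\deg_{a'}(\phi)/d$, for $a'\in\phi^{-1}(a)$. Its entries are powers
of $1/p$, and one of them is $1/d$. If $p$ is odd, all entries are at most
$1/3$. If $p=2$, at most one is $1/2$ and the rest are at most $1/4$. Either
way, its entropy $H(a)$ is at least $\frac32\log 2$. Also
$\mu(V^c)\leq\mu(U)=\mu(V)/d$, so $\mu(V)\geq 3/4$. By (F1), (F3), and
$\phi^*\mu=d\mu$,
\[
\htop(\phi)\geq\int_VH(a)\,d\mu(a)\geq\frac98\log 2. \qedhere
\]
\end{proof}

\subsection{Filling the half-line}
\label{ssec:fill}
Assume $p>0$, and fix a power $P\geq 3$ of $p$. Order the infinite binary
sequences lexicographically. For such a sequence
$\omega=\omega_1\omega_2\cdots$, define
$$Z_n(\omega):=\sum_{u\in\{0,1\}^n}
P^{\,\#\{i\,:\,u_i=0\text{ and }u_{i+1}\cdots u_n0^\infty>\omega\}}.$$

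\begin{lemma}
\label{lem:realize}
Suppose that $|\Cv^\times|_v=(0,\infty)$, or that $\omega$ ends in $0^\infty$.
Then there is a polynomial $\phi\in\Cv[z]$ with
$\htop(\phi)=\lim_{n\to\infty}\frac1n\log Z_n(\omega)$.
\end{lemma}

\begin{proof}
Choose $a\in\Cv$ and normalize $v$ so that $v(a)=1$ and $v(p)\geq 2$. Let
$Q:=P^2$. For a parameter $\tau\in[0,2]$, let $\rho:=(1-1/P)(1+\tau/Q)<1$.
Given $\epsilon\in\Cv$ with $v(\epsilon)=\rho$, set
$$G(z):=z^P(1-z)+\epsilon z\quad\text{and}\quad\phi:=(G/a)^Q.$$
Let $D_0$ be the closed unit disk, and let $D\subseteq D_0$ be a disk of depth
$s\in[0,2]$. Since $v(p)\geq 2$, formula~\eqref{eq:depth} shows that the
preimage of any such disk under $z^p$ is a single disk, of depth $s/p$. Hence
$\phi^{-1}(D)=G^{-1}(D')$ for a disk $D'\subseteq\{v\geq 1\}$ of depth
$1+s/Q$.

A point of $D'$ has one $G$-preimage congruent to $1$ and, by the Newton
polygon, $P$ preimages $z$ with $v(z)\geq 1/P$. At the latter we have
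$$G(z+u)-G(z)\equiv(\epsilon-z^P)u+(1-z)u^P-u^{P+1}\pmod p,$$
so Lemma~\ref{lem:threshold} applies, with threshold
$\rho P/(P-1)=1+\tau/Q$. Thus $\phi^{-1}(D)$ lies in $D_0$. It consists of one
disk of depth $\psi_1(s)$, together with one disk (if $s\leq\tau$) or $P$
disks (if $s>\tau$) of depth $\psi_0(s)$, where
$$\psi_1(s):=1+s/Q,\qquad
\psi_0(s):=\max\{\psi_1(s)/P,\ \psi_1(s)-\rho\}.$$
These are increasing contractions of $[0,2]$, and
$\psi_0\leq 1/P+2/Q<1\leq\psi_1$.

For a word $u$, write $\psi_u:=\psi_{u_1}\circ\cdots\circ\psi_{u_n}$.
The limit of $\psi_{\omega_1\cdots\omega_n}(0)$ lies in $[0,2]$ and depends
continuously on $\tau$. Choose $\tau$ to be a fixed point of this function.
If $\omega=u0^\infty$, the function is $\psi_u$ evaluated at the fixed point
of $\psi_0$. It is then piecewise affine with rational coefficients and
breakpoints, so we may choose $\tau\in\QQ$. In either case of the lemma,
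therefore, a suitable $\epsilon$ exists.

The images of the maps $\psi_u$, for $u$ of length $n$, are disjoint intervals
arranged in lexicographic order, with left endpoints $\psi_u(0)$. The point
$\tau$ lies in the one indexed by $\omega_1\cdots\omega_n$. Hence
$\psi_u(0)>\tau$ if and only if $u0^\infty>\omega$. It follows that
$N_n=Z_n(\omega)$, and Lemma~\ref{lem:count} finishes the proof.
\end{proof}

To choose $\omega$, we use a piecewise linear model, in the spirit of Parry
\cite{Par} and Milnor and Thurston \cite{MT}.

\begin{lemma}
\label{lem:model}
For every $\lambda\in[2,P+1)$ there is a sequence $\omega$ such that
$\limsup_{n\to\infty} Z_n(\omega)^{1/n}=\lambda$.
\end{lemma}

\begin{proof}
Let $c:=1-(\lambda-2)/(P-1)\in(0,1]$. Let $w(t):=1$ for $t\leq c$ and
$w(t):=P$ for $t>c$, so that $\int_0^1w=\lambda-1$. The increasing maps
$$\Psi_0(t):=\frac1\lambda\int_0^tw,\qquad
\Psi_1(t):=\frac{\lambda-1+t}{\lambda}$$
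satisfy $\Psi_0(0)=0$, $\Psi_0(1)=\Psi_1(0)$, and $\Psi_1(1)=1$. Define
nondecreasing functions on $[0,1]$ by $F_0:=1$ and
$F_{n+1}:=w\cdot(F_n\circ\Psi_0)+F_n\circ\Psi_1$. A change of variables gives
$\int_0^1F_n=\lambda^n$, so $F_n(0)\leq\lambda^n\leq F_n(1)$. Moreover,
$$F_{n+1}(1)\leq F_n(1)+PF_n(\Psi_1(0))\leq F_n(1)+PF_{n+1}(0).$$
Thus $\lambda^n\leq 1+P\sum_{j\leq n}F_j(0)$, and so
$\limsup F_n(0)^{1/n}=\lambda$.

The number $\Psi_u(0)$ is a nondecreasing function of the sequence
$u0^\infty$. Consider the set of those $u0^\infty$ with $\Psi_u(0)>c$; it does
not contain $0^\infty$. If it is empty, let $\omega:=1^\infty$. If it has a
least element $u'10^\infty$, let $\omega:=u'01^\infty$. Otherwise let $\omega$
be its infimum. In each case $\Psi_u(0)>c$ if and only if $u0^\infty>\omega$,
and hence $F_n(0)=Z_n(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~A(b)]
Given $h\geq\log 2$, choose $P>e^h$ and apply Lemmas~\ref{lem:model}
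and~\ref{lem:realize}. The formula for $\calS(\Cv)$ follows from part~(a)
and~(F2).
\end{proof}

\section{Proof of Theorem~B}
\label{sec:proofb}

In place of the real parameter $\tau$, we will now vary the itineraries of a
large number of critical points.

\subsection{Prescribing critical orbits}
Let $m:=3$ if $p=2$, and $m:=2$ otherwise. Choose $\pi\in\Cv$ and normalize
$v$ so that $v(\pi)=1$ and $v(p)\geq 10$. Fix an integer $n\geq 3$ and a
rational number $0<\delta<1/10$, and set
$$\rho:=\frac{10}{m}+\delta,\qquad\tau:=\frac{p\rho}{p-1},\qquad b:=8-\rho.$$
Then $2<10/m<\tau<8$ and $b\geq m$. Let $A(z):=z^p+\epsilon z$, where
$v(\epsilon)=\rho$, and let $D_0$ be the closed unit disk. By
Lemma~\ref{lem:threshold}, the $A$-preimage of a disk of depth $s$ in $D_0$ is
one disk of depth $s/p$ if $s\leq\tau$, and $p$ disks of depth $s-\rho$
otherwise.

Choose $c_1,\ldots,c_n\in\ints$ whose reductions are distinct and different
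from $0$ and $1$. Let
$$\Pi(z):=z(z-\pi^2)\prod_{j=1}^3(z-1-\pi c_j).$$
Its roots form a \emph{pair} and a \emph{triple}, and $v(\Pi')=2$ at all five
of them. For $w\in\ints^n$, let $H_w\in\ints[z]$ be the polynomial of degree
less than $mn$ with $H_w\equiv w_i$ modulo $(z-c_i)^m$ for each $i$. It depends
$\ints$-linearly on $w$. Define
$$g(z):=\pi^{-10}\,\Pi(z)\prod_{i=1}^n(z-c_i)^m+H_w(z),
\quad\text{and}\quad\phi:=g\circ A.$$

The set $g^{-1}(D_0)$ does not depend on $w$. It consists of the five disks of
depth $8$ about the roots of $\Pi$, each of degree $1$, and the $n$ disks of
depth $10/m$ about the $c_i$. Pulling back by $A$, we find that
$\phi^{-1}(D_0)$ consists of
\begin{itemize}
\item $5p$ disks of depth $b$ and degree $1$, which we call \emph{letters};
and
\item $n$ disks $C_1,\ldots,C_n$, where $c_i\in A(C_i)$, each at distance $1$
from all the letters.
\end{itemize}

Fix a letter $B_0$ lying over the triple and a letter $B_1$ lying over the
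pair. Let $\omega^1,\ldots,\omega^n$ be any sequences in $\{B_0,B_1\}^{\NN}$.
We claim that $w$ can be chosen so that
\begin{equation}
\label{eq:itin}
\phi^j(w_i)\in\omega^i_j\quad\text{for all $i$ and all $j\geq 0$.}
\end{equation}
Indeed, for each $w$ there is a unique point $\xi_i(w)\in\ints$ with itinerary
$\omega^i$. Let $z_j$ and $z'_j$ be the orbits of this point for two
parameters $w$ and $w'$, and write $v(w-w'):=\min_iv(w_i-w'_i)$. Then
$$v(z_j-z_j')\geq b+\min\{v(z_{j+1}-z'_{j+1}),\,v(w-w')\}.$$
Iterating gives $v(z_0-z_0')\geq b+v(w-w')$. So $(\xi_1,\ldots,\xi_n)$ is a
contraction of $\ints^n$, and we take $w$ to be its fixed point.

\subsection{Computing the entropy}
For a disk $D\subseteq D_0$ and a word $u=u_0\cdots u_{l-1}$ in the letters,
of length $|u|=l\geq 0$, let $D^u$ be the disk of points $z$ with
$\phi^j(z)\in u_j$ for $j<l$ and $\phi^l(z)\in D$. Call a disk of positive
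level \emph{critical} if it lies in some $C_i$. Every disk of every level is
uniquely of the form $D^u$, where $D$ is critical or equal to $D_0$. For such
$D$, the components of $\phi^{-1}(D^u)\cap C_i$ are the \emph{children of $D$
of type} $(i,u)$. Each critical disk has exactly one parent and one type, and
\begin{equation}
\label{eq:critsum}
\sum_{j\geq 0}N_jt^j=\frac{1}{1-5pt}
\Big(1+\sum_{D\text{ critical}}t^{\lev(D)}\Big).
\end{equation}

For distinct letters $B,B'$, let $\Delta(B,B'):=v(z-z')$, where $z\in B$ and
$z'\in B'$. Given a type $(i,u)$, let $j$ be the length of the longest common
prefix of $u$ and $\omega^i$. Set $r_{i,u}:=bj$ if $j=|u|$, and
$r_{i,u}:=bj+\Delta(u_j,\omega^i_j)$ otherwise. Then $r_{i,u}\leq b|u|$, so
that
\begin{equation}
\label{eq:X}
X_{i,u}:=b|u|-\Big(1-\frac1m\Big)r_{i,u}-\delta
\quad\text{satisfies}\quad |u|-\delta\leq X_{i,u}\leq b|u|.
\end{equation}

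\begin{lemma}
\label{lem:children}
Let $D$ be a critical disk of depth $s$. If $s+X_{i,u}>\tau/p$, then $D$ has
$pm$ children of type $(i,u)$, each of depth $s+X_{i,u}$. Otherwise it has $m$
such children, each of depth at most $\tau/p$.
\end{lemma}

\begin{proof}
By~\eqref{eq:itin}, we have $v(z-w_i)=r_{i,u}$ for all $z\in D^u$. This is
less than the depth $s+b|u|$ of $D^u$. Because $p\nmid m$, there is an
isometric coordinate $\zeta$ on the residue class of $c_i$ in which
$g=w_i+\pi^{-10}\zeta^m$. In that class, therefore, $g^{-1}(D^u)$ consists of
$m$ disks of depth
$$s+b|u|+\frac{10}{m}-\Big(1-\frac1m\Big)r_{i,u}=s+X_{i,u}+\rho.$$
Now pull back by $A$, noting that $\tau-\rho=\tau/p$.
\end{proof}

Thus the depths perform a random walk, with a penalty for being small. Define
$$R(t,\theta):=pm\sum_{i,u}t^{|u|+1}e^{\theta X_{i,u}},$$
which converges when $t,\theta>0$ and $5pte^{\theta b}<1$. The lower bound in
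the next lemma uses Cram\'er's method of exponential tilting.

\begin{lemma}
\label{lem:criterion}
Let $\lambda,\theta>0$ satisfy $5pe^{\theta b}<\lambda$ and
$e^{\theta\delta}\leq p$. If $R(1/\lambda,\theta)=1$ and
$\partial_\theta R(1/\lambda,\theta)=0$, then $\htop(\phi)=\log\lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}, we must show that the series~\eqref{eq:critsum} has
radius of convergence $1/\lambda$.

\textbf{Step 1}.
Let $0<t<1/\lambda$, so that $R(t,\theta)<1$. Give a critical disk $D$ of
depth $s$ the weight
$\Omega(D):=t^{\lev(D)}\exp(\theta\max\{s,\tau/p\})$. Its children of type
$(i,u)$ have total weight at most
$pm\,t^{|u|+1}e^{\theta X_{i,u}}\Omega(D)$. This is clear in the first case of
Lemma~\ref{lem:children}, and in the second it follows from
$pe^{\theta X_{i,u}}\geq pe^{-\theta\delta}\geq 1$. So each generation of
critical disks weighs at most $R(t,\theta)$ times the previous one.

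The first generation consists of the children of $D_0$. At most $pmn(5p)^l$ of
them have level $l+1$, and these have depth at most $10+bl$, since
$\pi^{10}\phi\in\ints[z]$. Its weight is therefore finite. Hence
$\sum\Omega(D)<\infty$, and \eqref{eq:critsum} converges.

\textbf{Step 2}.
Let $1/\lambda<t<1$ and $\varepsilon>0$. Choose $N$ types independently,
giving $(i,u)$ the probability $pm\lambda^{-|u|-1}e^{\theta X_{i,u}}$. By
hypothesis, this is a probability distribution under which $X$ has mean zero.
Call the sequence of types \emph{good} if all partial sums of the
corresponding values of $X$ lie in $[-\varepsilon N,\varepsilon N]$. For large
$N$, the strong law of large numbers shows that this has probability at least
$1/2$. Writing $\ell\geq N$ for the sum of the $N$ numbers $|u|+1$, we get
$$\sum_{\text{good}}(pm)^N\lambda^{-\ell}\geq
\tfrac12e^{-\theta\varepsilon N}.$$

By~\eqref{eq:X} and Lemma~\ref{lem:children}, for large $N$ the disk $C_1$ has
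a child of depth greater than $\tau+\varepsilon N$ and of level at most
$3\varepsilon N$. Starting from it, a good sequence always stays in the first
case of Lemma~\ref{lem:children}, and so produces $(pm)^N$ descendants.
Therefore
$$\sum_{D\text{ critical}}t^{\lev(D)}\geq
\tfrac12\big(t\lambda\cdot t^{3\varepsilon}e^{-\theta\varepsilon}\big)^N.$$
For small $\varepsilon$ the right side tends to infinity with $N$, so
\eqref{eq:critsum} diverges.
\end{proof}

It remains to evaluate $R$. Set
$$\gamma:=\theta(1-1/m),\qquad\eta:=te^{\theta b},\qquad
\beta:=te^{\theta b/m},$$
and for $\iota=0,1$ let
$\alpha_\iota:=\sum_{B\neq B_\iota}e^{-\gamma\Delta(B,B_\iota)}$.
We have $\Delta(B,B')=\tau/p$ if $B$ and $B'$ lie over the same root of $\Pi$.
If they lie over distinct roots $z$ and $z'$, then $\Delta(B,B')=v(z-z')/p$.
With $x:=e^{-\gamma/p}$, therefore,
$$\alpha_0=(p-1)x^\tau+2px+2p,\qquad\alpha_1=(p-1)x^\tau+px^2+3p.$$
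In particular $\alpha_1-\alpha_0=p(1-x)^2>0$, which is the purpose of the pair
and the triple. Let $n_j$ be the number of indices $i$ with $\omega^i_j=B_1$.
Any sequence of \emph{digits} $n_j\in\{0,\ldots,n\}$ can occur. Grouping the
words $u$ by the length $j$ of their common prefix with $\omega^i$, we find
\begin{equation}
\label{eq:R}
R(t,\theta)=pm\,te^{-\theta\delta}\sum_{j\geq 0}\beta^j
\Big(n+\frac{\eta}{1-5p\eta}\big(n\alpha_0+n_j(\alpha_1-\alpha_0)\big)\Big).
\end{equation}
The right side makes sense for all real $\delta\in[0,1/10)$, and it depends on
$\Cv$ only through~$p$.

\subsection{Choosing the parameters}

\begin{proof}[Proof of Theorem~B]
\textbf{Step 1}.
We begin with density, using the notation of Section~\ref{ssec:fill}. Given
$2\leq\lambda<\lambda'<P+1$, let $\omega$ and $\omega'$ be the sequences
provided by Lemma~\ref{lem:model}. Since $Z_n$ is a nonincreasing function of
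the sequence, we have $\omega'<\omega$. Some sequence ending in $0^\infty$
lies in $(\omega',\omega]$. Lemma~\ref{lem:realize} turns it into a polynomial
with entropy in $[\log\lambda,\log\lambda']$.

\textbf{Step 2}.
We now fix constants depending only on $p$:
$$b_0:=8-\frac{10}{m},\quad\theta_1:=\log(pm),\quad
L:=pm+5pe^{2\theta_1b_0}+1,\quad\kappa_0:=\frac{L}{\theta_1},$$
and $\theta_2>2\theta_1$ with $e^{\theta_2b_0}\geq\kappa_0\theta_2$.
Let $\lambda$ be a large real number. Choose $n$ so that
$L\leq pmn-\lambda<L+pm$, and write $\delta=\kappa/\lambda$, where
$0\leq\kappa\leq\kappa_0$. For large $\lambda$ we have $n\geq3$ and
$\delta<1/10$, and the two inequalities in Lemma~\ref{lem:criterion} hold for
all $\theta\in[\theta_1,\theta_2]$.

Put $t=1/\lambda$ in~\eqref{eq:R}. Then $\beta$ and $\eta$ are
$O(1/\lambda)$, so that
$$\lambda(R-1)=(pmn-\lambda)-\kappa\theta+\Phi+O(1/\lambda),$$
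uniformly in $\kappa$, in $\theta\in[\theta_1,\theta_2]$, and in the digits.
Here
$$\Phi:=e^{\theta b_0/m}+e^{\theta b_0}
\Big(\alpha_0+\frac{n_0}{n}(\alpha_1-\alpha_0)\Big)
\in\big[e^{\theta b_0},\,5pe^{\theta b_0}\big].$$
By the choice of constants, the following hold for all large $\lambda$ and all
digits:
\begin{itemize}
\item $R>1$ if $\theta=\theta_1$, if $\theta=\theta_2$, or if $\kappa=0$;
\item $R<1$ if $\theta=2\theta_1$ and $\kappa=\kappa_0$.
\end{itemize}
Let $\Lambda_\kappa(n_0,n_1,\ldots)$ be the minimum of $R(1/\lambda,\theta)$
over $\theta\in[\theta_1,\theta_2]$. It is continuous in $\kappa$ and in the
digit sequence, and strictly increasing in each digit. There is some
$\kappa\in(0,\kappa_0)$ with $\Lambda_\kappa(1,1,\ldots)=1$. After moving
$\kappa$ slightly, we may assume that $\delta$ is rational and that
$$\Lambda_\kappa(0,0,\ldots)<1<\Lambda_\kappa(n,n,\ldots).$$

\textbf{Step 3}.
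We choose the digits greedily, as for an expansion in a non-integer base.
Suppose that $n_0,\ldots,n_{j-1}$ satisfy
\begin{equation}
\label{eq:greedy}
\Lambda_\kappa(n_0,\ldots,n_{j-1},0,0,\ldots)\leq 1\leq
\Lambda_\kappa(n_0,\ldots,n_{j-1},n,n,\ldots).
\end{equation}
Let $n_j$ be the largest digit with
$\Lambda_\kappa(n_0,\ldots,n_j,0,0,\ldots)\leq 1$. Throughout
$[\theta_1,\theta_2]$ we have $n\beta\geq e^{\theta_1}/(pm)=1$. So if $n_j<n$,
then by~\eqref{eq:R},
$$\Lambda_\kappa(n_0,\ldots,n_j,n,n,\ldots)\geq
\Lambda_\kappa(n_0,\ldots,n_j+1,0,0,\ldots)>1.$$
Thus \eqref{eq:greedy} holds with $j+1$ in place of $j$, as it clearly does if
$n_j=n$. In the limit, $\Lambda_\kappa(n_0,n_1,\ldots)=1$.

Since $R>1$ at $\theta_1$ and $\theta_2$, this minimum is attained at an
interior point, where $\partial_\theta R=0$. By Lemma~\ref{lem:criterion}, the
corresponding polynomial has entropy $\log\lambda$. All of the largeness
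conditions on $\lambda$ depended only on~$p$.
\end{proof}

\section{An example with integer coefficients}
\label{sec:example}

\subsection{The disks}
We work over $\CC_p$, with $v(p)=1$. Set
$$P:=p^2,\qquad\sigma:=P^2,\qquad m:=\sigma-1,\qquad\tau:=\frac{p}{p-1}.$$
The polynomial of Theorem~C is $\phi=F^P$, where
$$F(z)=cz^{k+\sigma}+z^\sigma+z^m,\qquad
k=p\big(m^2+(m-1)P\big),\qquad v(c)=p\tau m.$$
Let $r_0:=v(c)/k$ and $A:=(m-1)\sigma r_0/m$. The integers $k$ and $v(c)$ were
chosen so that
\begin{equation}
\label{eq:tuning}
mr_0+A/P=\tau.
\end{equation}
Note that $r_0<A<mr_0<\tau\leq 2$, and in particular $r_0<1$.

We say that a disk not containing $0$ has \emph{shape} $(r,s)$ if its depth is
$s$ and its points have valuation $-r$. Rescaling and applying
Lemma~\ref{lem:threshold} twice to $z^p$, we see that the preimage of such a
disk under $z^P$ consists of
\begin{equation}
\label{eq:root}
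\begin{cases}
\text{one disk of shape }(r/P,\,s/P) & \text{if } r+s\leq\tau,\\
\text{$p$ disks of shape }(r/P,\,\hat s/P) & \text{if }\tau<r+s\leq\tau+1,
\end{cases}
\end{equation}
where $\hat s:=s+(p-1)(r+s-\tau)$.

\begin{claim}
\label{claim:F}
Let $0<r\leq r_0$ and $s>0$. The $F$-preimage of a disk of shape $(r,s)$
consists of $\sigma$ \emph{inner} disks of shape
$(r/\sigma,\,s+(m-1)r/\sigma)$ and $k$ \emph{outer} disks of shape
$(r_0,\,s+(m-1)r_0)$. The $F$-preimage of $\{v\geq-r\}$ consists of
$\{v\geq-r/\sigma\}$ and $k$ outer disks of shape $(r_0,\,(m-1)r_0-r)$.
\end{claim}

\begin{proof}
Let $v(z)=-r'$, where $0<r'\leq r_0$. All three monomials of $F(z)$ have
valuation at least $-\sigma r'$. Since $p$ divides $\sigma$ and $k+\sigma$,
and since $r'<1$, the last term of $F'(z)$ dominates, and
$v(F'(z))=-(m-1)r'$. For $i\geq 2$, the $i$-th Taylor coefficient of $F$ at
$z$ has valuation at least $-(\sigma-i)r'\geq v(F'(z))$. So $F$ maps each disk
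of depth $s'>0$ about $z$ bijectively onto a disk of depth $s'-(m-1)r'$.

If $v(w)=-r$, the Newton polygon shows that $F-w$ has $\sigma$ roots of
valuation $-r/\sigma$ and $k$ roots of valuation $-r_0$. Finally, $F$ maps
$\{v\geq-r/\sigma\}$ onto $\{v\geq-r\}$ with degree $\sigma$.
\end{proof}

Let $D_0:=\{v\geq-r_0\}$. By Claim~\ref{claim:F}, we have
$\phi^{-1}(D_0)\subseteq D_0$, and each level has one \emph{central} disk,
containing $0$. Write the depth of an outer disk as $(m-1)r_0+Au$, and call
$u$ its \emph{height}. The preimage of a central disk consists of the next
central disk and $k$ outer disks, whose heights lie in $(-1/P,0)$.

By~\eqref{eq:tuning}, an outer disk has $r+s-\tau=A(u-1/P)$. Accordingly, set
$$\big(w(u),\hat u\big):=
\begin{cases}
(1,\ u) & \text{if }u\leq 1/P,\\
\big(p,\ u+(p-1)(u-1/P)\big) & \text{if }u>1/P.
\end{cases}$$

\begin{claim}
\label{claim:return}
Let $D$ be an outer disk of height $u\in I:=(-1/P,\,1/(P-p)]$, and let
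$n\geq 1$. Pulling $D$ back $n$ times by $\phi$ through inner disks gives
$w(u)\sigma^n$ inner disks. Pulling it back $n-1$ times through inner disks,
and then once more to outer disks, gives $w(u)k\sigma^{n-1}$ outer disks, of
height
$$u'=P^{-n}\big(1+\hat u-P^{-2n}\big)\in I.$$
Moreover, for each $j\geq 1$,
\begin{equation}
\label{eq:doubling}
u'>P^{-j}\quad\Longleftrightarrow\quad
n<j,\ \text{ or }\ n=j\text{ and }u>P^{-2j}.
\end{equation}
\end{claim}

\begin{proof}
We have $A(u-1/P)<\tau/(P-p)\leq 1$, so \eqref{eq:root} applies to $D$. It
gives $w(u)$ disks, each with $s>0$ and $r+s\leq\tau$. Both of these
conditions are preserved on passing to inner disks, and by the first case
of~\eqref{eq:root}. Hence all later extractions of $P$-th roots fall into that
first case, and the stated counts follow.

The quantity $Y:=s+(m-1)r/m$ equals $A(1+u)$ for $D$, and $A(1+\hat u)/P$
after the first extraction of roots. It is unchanged on passing to an inner
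disk, and each later extraction divides it by $P$. Just before the last
pullback by $F$, then, we have $Y=AP^{-n}(1+\hat u)$ and
$r=r_0P^{-n}\sigma^{1-n}$. Thus $s=AP^{-n}(1+\hat u-\sigma^{-n})$ at that
moment, and $u'=s/A$ by Claim~\ref{claim:F}.

Since $-1/P<\hat u\leq p/(P-p)\leq 1$, we get $0<u'\leq 1/(P-p)$ and
$1/2<P^nu'<2$. Because $P\geq 4$, this proves~\eqref{eq:doubling} for
$n\neq j$. For $n=j$, note that $\hat u>P^{-2j}$ if and only if $u>P^{-2j}$.
\end{proof}

By induction, every outer disk of every level has height in $I$, and
Claim~\ref{claim:return} accounts for all the remaining disks. The passage
from $j$ to $2j$ in~\eqref{eq:doubling} is the source of the lacunary series
in Theorem~C.

\subsection{The entropy}
We will need the following case of Mahler's theorem \cite{Mah}; see also
\cite[Theorem~1.2]{Nis}. Let $G\in\QQ[[q]]$ converge in the complex unit disk
and be transcendental over $\CC(q)$. Suppose that $G(q^2)=a(q)+bG(q)$, with
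$a\in\QQ[q]$ and $b\in\QQ^\times$. Then $G(\alpha)$ is transcendental for
every algebraic $\alpha$ with $0<|\alpha|<1$.

\begin{proof}[Proof of Theorem~C]
\textbf{Step 1}.
We work first with formal power series in $t$. Let $S$ be the sum of
$t^{\lev(D)}$ over all outer disks, and let $T_j$ be the same sum over those
of height greater than $P^{-j}$. If each disk is instead counted with weight
$w(u)$, these sums become
$$W:=S+(p-1)T_1\quad\text{and}\quad W_j:=T_j+(p-1)T_1.$$
Set $q:=\sigma t$ and $\kappa:=k/\sigma$, so that
$k\sigma^{n-1}t^n=\kappa q^n$. The outer disks that map to central disks
contribute $kt/(1-t)$ to $S$, and nothing to $T_j$. By
Claim~\ref{claim:return}, therefore,
\begin{align}
W&=(p-1)T_1+\frac{kt}{1-t}+\frac{\kappa q}{1-q}W,\label{eq:W}\\
W_j&=(p-1)T_1+\frac{\kappa q-\kappa q^j}{1-q}W+\kappa q^jW_{2j}.
\label{eq:Wj}
\end{align}
Let $\Theta:=\sum_{i\geq 0}\kappa^iq^{2^i-1}$. Starting from $W_1=pT_1$ and
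substituting~\eqref{eq:Wj} for $j=1,2,4,8,\ldots$ in turn, we obtain
$$pT_1=(p-1)\Theta T_1+\frac{\kappa q\Theta-(\Theta-1)}{1-q}W.$$
Eliminating $T_1$ between this equation and~\eqref{eq:W} gives
\begin{equation}
\label{eq:det}
\Xi\cdot W=\frac{kt(1-q)}{1-t}\big(p-(p-1)\Theta\big),
\end{equation}
where $\Xi:=1-p(1+\kappa)q+(p-1)q\Theta$ is the series in the statement of the
theorem.

\textbf{Step 2}.
Counting central, outer, and inner disks, we have
$$\sum_{j\geq 0}N_jt^j=\frac{1}{1-t}+S+\frac{q}{1-q}W.$$
By~\eqref{eq:W}, the series $W$ diverges when $\kappa q=1-q$. Its radius of
convergence is thus at most $1/(k+\sigma)<1/\sigma$. Since $S\leq W$
coefficientwise, Lemma~\ref{lem:count} shows that this radius is $1/\lambda$,
where $\lambda:=\exp\htop(\phi)$.

The series $W$ has nonnegative coefficients, so it is singular at
$t=1/\lambda$, by Pringsheim's theorem. On the other hand, $\Xi$ and the right
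side of~\eqref{eq:det} are analytic for $|t|<1/\sigma$. Hence
$\Xi(1/\lambda)=0$.

Suppose that $\Xi$ vanished at some $0<t<1/\lambda$. Then \eqref{eq:det} would
give $\Theta=p/(p-1)$, and the equation $\Xi=0$ would become $\kappa q=1/p$.
But then $\Theta<\sum_i(\kappa q)^i=p/(p-1)$, a contradiction. So $1/\lambda$
is the smallest positive root of $\Xi$.

\textbf{Step 3}.
The series $G(q):=q\Theta=\sum_{i\geq 0}\kappa^iq^{2^i}$ satisfies
$G(q)=q+\kappa G(q^2)$. By Hadamard's gap theorem, the unit circle is its
natural boundary, so it is transcendental over $\CC(q)$. At
$\alpha:=\sigma/\lambda\in(0,1)$, Step~2 gives
$$G(\alpha)=\frac{p(1+\kappa)\alpha-1}{p-1}.$$
If $\lambda$ were algebraic, then $\alpha$ and $G(\alpha)$ would both be
algebraic, contradicting Mahler's theorem.
\end{proof}

\begin{remark}
\label{rem:open}
All the disks in this section have depth at most $\tau+1\leq 3$. It follows
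that $\Jul_\phi$ has finite hyperbolic diameter, as does the Julia set of the
sextic map of \cite{BBC}. It also follows that any polynomial $\psi$ of the
same degree with $v(\psi-\phi)>3$ on $D_0$ has the same disks as $\phi$ at
every level. Thus the entropy equals $\log\lambda$ on a nonempty open set of
polynomials of this degree.
\end{remark}

\end{document}
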